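\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hr}{{\rm hr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\slt}{\mathfrak{sl}(2)}

\begin{document}
\title{On Symplectically Harmonic Forms on Ample Divisors in Hyperk\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a smooth ample divisor in an irreducible holomorphic symplectic manifold of complex dimension at least four. We find all the cohomology classes that can be reached by a symplectic deformation of a K\"ahler form on $M$, and for each of them we compute every symplectically harmonic Betti number $h_k$. The classes fill a whole component of the set of classes of non-zero volume. The numbers $h_k$ jump along finitely many quadrics, located at the zeros of Gegenbauer polynomials, and the jumps are given by Hodge numbers. For an ample divisor in any projective holomorphic symplectic manifold of dimension at least four, the same jumps occur along a line of forms that tame the given complex structure. We also decide when such a line on a K\"ahler threefold contains a jump.
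\end{abstract}

\begin{quote}
{\it Mathematics Subject Classification} (2020): 53D05, 53C26, 14J42.

{\it Key words and phrases}: symplectically harmonic form, Lefschetz map, taming form, hyperk\"ahler manifold, Gegenbauer polynomial
\end{quote}

\section{Introduction}

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold, and let $L$ be the multiplication by $[\omega]$ in the real cohomology $H^*(M)$. The {\it Hard Lefschetz condition} requires that $L^{n-k}:H^k(M)\to H^{2n-k}(M)$ be bijective for all $k\le n$.

Following Brylinski \cite{Br}, a form $\alpha$ is {\it symplectically harmonic} if both $\alpha$ and its symplectic star $*\alpha$ are closed. The classes of such forms make up a subspace $H^k_{\hr}(M,\omega)\subset H^k(M)$, whose dimension is written $h_k=h_k(M,\omega)$. Mathieu \cite{Ma} and Yan \cite{Yan} proved the following.

\begin{theorem}\label{mathieu}
The equalities $h_k=b_k$ hold for all $k$ exactly when $(M,\omega)$ satisfies the Hard Lefschetz condition.
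\end{theorem}

Khesin and McDuff asked about the dependence of $h_k$ on the form, see \cite{Yan}. As in \cite{IRTU1}, we call $M$ {\it flexible} if some $h_k$ is non-constant along a path of symplectic forms.

{\bf Question:} Which closed manifolds are flexible, and how do the numbers $h_k$ vary over a deformation class of symplectic forms?

Yan gave flexible examples in dimension four. Ib\'a\~nez, Rudyak, Tralle and Ugarte found flexible $6$-dimensional nilmanifolds \cite{IRTU1}, and later showed that there are exactly ten of them \cite{IRTU2}. For nilmanifolds the symplectic classes can be listed with the help of homogeneous forms. Cho \cite{Ch} then constructed a simply connected K\"ahler example, a sphere bundle over a K3 surface, on which a K\"ahler form deforms to a form violating the Hard Lefschetz condition.

We do not characterize all flexible manifolds. We answer the second half of the question completely, in all degrees and over the entire deformation class, for a family of simply connected manifolds of arbitrarily large dimension.

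Let $V$ be a projective manifold of complex dimension $2m\ge4$ carrying a holomorphic symplectic form. Let $M\subset V$ be a smooth ample divisor, with class $u\in H^2(V)$ and complex dimension $n=2m-1$. Using the Hodge numbers of $V$, we put
$$
\mu_p=h^{p,p}-2h^{p,p-2}+h^{p-2,p-2},\qquad 0\le p\le m,
$$
so that $\mu_0=1$ and $\mu_1=h^{1,1}$. The Gegenbauer polynomials $C^{(A)}_\nu$ are defined by $(1-2cT+T^2)^{-A}=\sum_\nu C^{(A)}_\nu(c)T^\nu$. For $1\le j\le m-1$ and $c>0$ we put
$$
\delta_j(c)=\sum\mu_p\quad\hbox{over those $p$ with $0\le p<j$ and }
C^{(m-j)}_{j+1-p}(c)=0 .
$$

\begin{theorem}\label{line}
There are a K\"ahler form $\omega$ and a holomorphic $2$-form $\theta$ on $M$ with the following property. For every $t\in\R$ the form $\omega_t=\omega+t(\theta+\bar\theta)$ is symplectic and tames the complex structure, and
\begin{equation}\label{main}
h_{2i+1}=b_{2i+1}(M),\qquad
h_{2i}=b_{2i}(M)-\sum_{j=1}^{\min(i-1,\,n-i)}\delta_j(c)
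\end{equation}
for all $i$, where $c=(1+t^2)^{-1/2}$. In particular, $M$ is flexible: each of $h_4,h_6,\dots,h_{2n-2}$ drops at $t^2=n$.
\end{theorem}

Now let $V$ be {\it irreducible}, that is, simply connected with $h^{2,0}=1$. The Hilbert scheme of $m$ points on a projective K3 surface is an example. Then $M$ is simply connected, and $H^2(M)=H^2(V)$ carries the Beauville--Bogomolov form $q$.

\begin{theorem}\label{cone}
Suppose that $V$ is irreducible.
\par{\rm(i)} The classes of the symplectic forms on $M$ which are deformation equivalent to a K\"ahler form of $M$ are exactly the elements of
$$
{\cal C}=\{x\in H^2(M)\mid q(x)>0,\ q(x,u)>0\}.
$$
This is the component of $\{x\mid x^n\ne0\}$ containing $u$.
\par{\rm(ii)} For every symplectic form with class $x\in{\cal C}$, the numbers $h_k$ are given by {\rm(\ref{main})} with $c=q(x,u)/\sqrt{q(x)q(u)}$.
\end{theorem}

Thus the non-vanishing of the volume is the only restriction on the classes that can be reached.

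By Theorem \ref{line}, a symplectic form which tames the complex structure of a K\"ahler manifold need not satisfy the Hard Lefschetz condition. In real dimension six we can say exactly when this happens along a line.

\begin{theorem}\label{three}
Let $(X,\omega)$ be a compact K\"ahler threefold, let $\theta$ be a holomorphic $2$-form on $X$, and put $\omega_t=\omega+t(\theta+\bar\theta)$. Consider the quadratic form $Q(\beta)=\int_X\beta^2\omega$ on the space
$$
Z=\{\beta\in H^{1,1}(X,\R)\mid \beta\cup[\theta]=0\}.
$$
\par{\rm(i)} If $Q|_Z$ is not negative definite, then $h_k(X,\omega_t)=b_k$ for all $k$ and $t$.
\par{\rm(ii)} If $Q|_Z$ is negative definite, then there is $t_0>0$ such that $h_4=b_4-1$ at $t=\pm t_0$, while $h_k=b_k$ for all other pairs $(k,t)$. For $|t|\ge t_0$ the class $[\omega_t]$ is not K\"ahler for any complex structure on $X$.
\end{theorem}

Cho's manifolds always fall under (i), see Remark \ref{cho}. So the mechanism here differs from his.

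The proofs use several known tools. Adding the real part of a holomorphic $2$-form is a standard way of leaving the K\"ahler cone \cite{Dr,LZ}. The numbers $h_k$ depend only on the operator $L$ \cite{Ma,Ya,IRTU2}, and Section 2 puts this in the shape we need. Section 3 proves Theorem \ref{three}. The cohomology of $V$ carries two commuting actions of $\slt$, which go back to Fujiki \cite{Fu}. They reduce the computation to one in a ring $\C[y,z]/(y^{a+1},z^{b+1})$, which is made in Section 4 and applied in Section 5. Section 6 combines it with the Torelli theorem.

A statement quoted without proof ends with the sign $\square$.

\section{Symplectically harmonic forms}

Let $(M^{2n},\omega)$ be a closed symplectic manifold. For $k\le n$ put
$$
P^k=\Ker\{L^{n-k+1}:H^k(M)\to H^{2n-k+2}(M)\}.
$$

\begin{proposition}[\cite{Ya,IRTU2}]\label{yamada}
The space $H^*_{\hr}(M,\omega)$ is spanned by the subspaces $L^iP^k$, where $i\ge0$ and $k\le n$.\qed
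\end{proposition}

Choose a homogeneous Jordan basis for $L$. It consists of {\it strings} $v,Lv,\dots,L^rv$ with $L^{r+1}v=0$. A string has {\it type} $(d,e)$ if it starts in degree $d$ and ends in degree $e=d+2r$. Since $L$ is self-adjoint for the Poincar\'e pairing, there are as many strings of type $(d,e)$ as of type $(2n-e,2n-d)$.

\begin{corollary}\label{strings}
The difference $b_k-h_k$ is the number of strings with $d+e>2n$ which contain an element of degree $k$.
\end{corollary}

\begin{proof}
The space $P^k$ is spanned by the elements of degree $k$ in the strings with $e\le2n-k$. All these strings have $d+e\le2n$. Conversely, if $d+e\le2n$, then $d\le n$ and the first element of the string lies in $P^d$. By \ref{yamada}, the strings with $d+e\le2n$ form a basis of $H^*_{\hr}$.
\end{proof}

For an ample divisor, the kernels of the Lefschetz maps already determine all the $h_k$.

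\begin{proposition}\label{divisor}
Let $M$ be a smooth ample divisor with class $u$ in a projective manifold $V$ of complex dimension $n+1$. Let $x\in H^2(V)$ satisfy the Hard Lefschetz condition on $V$, and suppose that $x|_M$ contains a symplectic form $\omega$. For $0\le d<n$ put
$$
\kappa_d=\dim\Ker\{ux^{n-d}:H^d(V)\to H^{2n+2-d}(V)\}.
$$
Then $b_k(M)-h_k(M,\omega)$ is the sum of the $\kappa_d$ over all $d\equiv k\pmod 2$ with $d+2\le k\le2n-d$.
\end{proposition}

\begin{proof}
Let $d<n$. By the Lefschetz hyperplane theorem and duality, the restriction $H^d(V)\to H^d(M)$ and the Gysin map $H^{2n-d}(M)\to H^{2n+2-d}(V)$ are bijective. Hence $\kappa_d$ is the dimension of the kernel of $L^{n-d}$ on $H^d(M)$.

The map $L^{n-d-1}$ is injective on $H^d(M)$. Indeed, its composition with the Gysin map is $x^{n-d-1}u$. Here $u$ is injective on $H^d(V)$, and $x^{n-d-1}$ is injective on $H^{d+2}(V)$ by assumption.

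So a string which starts in a degree $d<n$ has $d+e\ge2n-2$. A string with $d\ge n$ has $d+e\ge2n$. It follows that the strings with $d+e<2n$ have type $(d,2n-d-2)$, and that for fixed $d$ their first elements form a basis of the kernel of $L^{n-d}$ on $H^d(M)$.

By duality, the strings with $d+e>2n$ have the types $(d+2,2n-d)$, and there are $\kappa_d$ of each type. Now apply \ref{strings}.
\end{proof}

\section{Taming forms and flexibility in dimension 6}

A $2$-form $\Omega$ {\it tames} a complex structure $J$ if $\Omega(v,Jv)>0$ for all $v\neq0$. The condition is convex in $\Omega$ and open in $J$. On each complex subspace, a taming form is non-degenerate and gives the complex orientation.

Let $(X,\omega)$ be a compact K\"ahler manifold and $\theta$ a holomorphic $2$-form. Then $\theta$ is closed and $\theta(v,Jv)=0$. So all the forms $\omega+t(\theta+\bar\theta)$ are symplectic and tame $J$.

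\begin{lemma}\label{one}
If a symplectic form $\Omega$ tames the complex structure of a compact K\"ahler manifold $X$ of complex dimension $n$, then $[\Omega]^{n-1}:H^1(X)\to H^{2n-1}(X)$ is bijective.
\end{lemma}

\begin{proof}
Represent a non-zero class by the real part $\xi$ of a holomorphic $1$-form $\xi+i\eta$. Where this form does not vanish, its kernel is a complex hyperplane, on which $\Omega^{n-1}$ is positive. Hence $\int_X\xi\wedge\eta\wedge\Omega^{n-1}>0$. Since $\eta$ is closed, the map is injective, and so it is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Write $H^2(X)=E\oplus N$, where $E=H^{1,1}(X,\R)$ and $N$ is the real part of $H^{2,0}\oplus H^{0,2}$. Comparing types, we see that the form $Q_t(\alpha,\alpha')=\int_X\alpha\alpha'\omega_t$ has the block matrix
$$
\begin{pmatrix}Q&tB\\ tB^{T}&S\end{pmatrix}.
$$
Here $S$ is positive definite. The form $Q$ is positive on $[\omega]$ and negative definite on the hyperplane $E_0\subset E$ of primitive classes. Finally,
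$$
B(\beta,\eta+\bar\eta)=2\,{\rm Re}\int_X\beta\,\theta\,\bar\eta
\qquad(\eta\in H^{2,0}).
$$
Thus $Q_t$ is equivalent to $(Q-t^2R)\oplus S$, where $R=BS^{-1}B^T$. The form $R$ is positive semidefinite, and its kernel is $Z$ by the duality between $H^{3,1}$ and $H^{0,2}$.

The form $Q-t^2R$ is negative definite on $E_0$. Therefore its corank is at most one, and it is non-degenerate as soon as it takes a positive value.

In case (i), choose $0\ne\beta\in Z$ with $Q(\beta)\ge0$. Then $\beta\notin E_0$, so
$$
(Q-t^2R)(\beta,\beta)\ge0,\qquad (Q-t^2R)(\beta,[\omega])=Q(\beta,[\omega])\ne0 .
$$
Hence $Q-t^2R$ takes a positive value near $\beta$, and $Q_t$ is non-degenerate for all $t$.

In case (ii), $R$ is positive on the non-zero vectors with $Q\ge0$. So $Q/R$ attains a maximum $t_0^2>0$ on these vectors. For $|t|<t_0$ the form $Q-t^2R$ takes a positive value. For $|t|>t_0$ it is negative definite. For $|t|=t_0$ it is negative semidefinite and has a non-zero null vector, so its corank is one.

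In both cases the Lefschetz maps in degrees $0$ and $1$ are bijective, the latter by \ref{one}. So the only possible strings with $d+e<6$ have type $(2,2)$, and their number is the corank of $Q_t$. The dual strings have type $(4,4)$, and \ref{strings} gives the values of $h_k$.

For a K\"ahler class on a threefold, the corresponding form on $H^2$ is non-degenerate and has odd positive index. In case (ii) the form $Q_t$ is degenerate for $|t|=t_0$, and has the even positive index $\dim N$ for $|t|>t_0$. This proves the last assertion.
\end{proof}

\begin{remark}\label{cho}
Let $X$ be a holomorphic $\C P^1$-bundle over a K\"ahler surface, as in \cite{Ch}. Every holomorphic $2$-form on $X$ comes from the base. The pull-back $\beta$ of a K\"ahler class then lies in $Z$ and has $Q(\beta)>0$. So we are in case (i).
\end{remark}

\section{Lefschetz maps and Gegenbauer polynomials}

Let $(A)_r=A(A+1)\cdots(A+r-1)$. For positive integers $A,B,\nu$ put
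\begin{equation}\label{G}
G(w)=\sum_{r=0}^{\nu}c_rw^r,\qquad
c_r=\frac{(B)_r\,(A)_{\nu-r}}{r!\,(\nu-r)!}.
\end{equation}
Up to a common factor, the coefficients are determined by the recursion
\begin{equation}\label{rec}
(r+1)(A+\nu-r-1)\,c_{r+1}=(\nu-r)(B+r)\,c_r .
\end{equation}

\begin{lemma}\label{zeros}
{\rm(i)} $G(w)>0$ for $w>0$.
\par{\rm(ii)} If $A=B$, then $G(e^{2i\varphi})=e^{i\nu\varphi}C^{(A)}_\nu(\cos\varphi)$.
\par{\rm(iii)} If $A\ne B$, then $G(e^{2i\varphi})\ne0$ for $0<\varphi<\pi/2$.
\end{lemma}

\begin{proof}
The coefficients are positive, which gives (i). The number $G(w)$ is the coefficient of $T^\nu$ in $(1-wT)^{-B}(1-T)^{-A}$, which gives (ii).

For (iii) we use the classical Wronskian argument. With $D=w\,d/dw$, the recursion (\ref{rec}) says that
$$
D(A+\nu-D)G=w(\nu-D)(B+D)G .
$$
Put $\sigma=(A+B)/2$, $\tau=(B-A)/2$ and $F(\varphi)=G(e^{2i\varphi})$. Since $2w/(w-1)=1-i\cot\varphi$ for $w=e^{2i\varphi}$, the equation becomes
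$$
F''+2\bigl(\sigma\cot\varphi+i(\tau-\nu)\bigr)F'+2\nu B(1-i\cot\varphi)F=0 .
$$
So the function $Y=(\sin\varphi)^\sigma e^{i(\tau-\nu)\varphi}F$ satisfies
$$
Y''+\bigl(\rho(\varphi)-2i\tau(\nu+\sigma)\cot\varphi\bigr)Y=0
$$
with a real function $\rho$. As $\varphi\to0$, $Y$ tends to $0$ and $Y'$ stays bounded, because $\sigma\ge1$. Therefore
$$
{\rm Im}\bigl(\overline{Y(\varphi)}\,Y'(\varphi)\bigr)
=2\tau(\nu+\sigma)\int_0^\varphi|Y(\psi)|^2\cot\psi\,d\psi .
$$
For $\tau\ne0$ and $0<\varphi<\pi/2$ the right-hand side is not zero. Hence $Y(\varphi)\ne0$.
\end{proof}

Let $W=W(a,b)=\C[y,z]/(y^{a+1},z^{b+1})$, and let $W_i$ be its part of polynomial degree $i$. This is the irreducible representation of $\slt\oplus\slt$ with raising operators $y$, $z$ and highest weights $a$, $b$.

Call a number $\lambda$ {\it admissible} if either $\lambda$ is real and $\lambda\ge1$, or $\lambda=e^{i\varphi}$ with $0<\varphi<\pi/2$. Every $c>0$ equals $(\lambda+\lambda^{-1})/2$ for a unique admissible $\lambda$.

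\begin{proposition}\label{module}
Let $\lambda$ be admissible, and put
$$
x=y+z,\qquad u=\lambda y+\lambda^{-1}z,\qquad c=(\lambda+\lambda^{-1})/2 .
$$
Let $i\ge0$ and $s=a+b-2i\ge2$. If $a=b$ and $C^{(s/2)}_{i+1}(c)=0$, then the kernel of $ux^{s-1}$ on $W_i$ has dimension one. In all other cases it is zero.
\end{proposition}

\begin{proof}
The element $x$ is the raising operator of the diagonal $\slt$. The lowering operator is
$$
\Lambda(y^rz^l)=r(a-r+1)\,y^{r-1}z^l+l(b-l+1)\,y^rz^{l-1}.
$$
The space $W_i$ has weight $-s<0$, so $x$ is injective on it. The same holds for $u$, since a rescaling of $y$ and $z$ takes $x$ to $u$.

Put $\nu=i+1$. The space $W_\nu$ has weight $2-s\le0$, so the kernel $P$ of $x^{s-1}$ on $W_\nu$ coincides with the kernel of $\Lambda$. Thus $u$ maps the kernel we want isomorphically onto $P\cap uW_i$.

By the Clebsch--Gordan rule, $P=0$ if $\nu>\min(a,b)$. This cannot happen when $a=b$, because $s\ge2$. So assume that $\nu\le\min(a,b)$, and put
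$$
A=a-\nu+1,\qquad B=b-\nu+1 .
$$
Now $W_i$ and $W_\nu$ are the full spaces of binary forms of degrees $i$ and $\nu$. For $g=\sum(-1)^rc_ry^rz^{\nu-r}$, the equation $\Lambda g=0$ is the recursion (\ref{rec}). Hence $P$ is spanned by this $g$, with $c_r$ as in (\ref{G}).

The form $g$ is divisible by $u$ if and only if it vanishes at the point $(y,z)=(\lambda^{-1},-\lambda)$. Its value there is $(-\lambda)^\nu G(\lambda^{-2})$. The polynomial $G$ has real coefficients, and $A=B=s/2$ when $a=b$. The claim now follows from \ref{zeros}, since all zeros of $C^{(A)}_\nu$ lie in $(-1,1)$.
\end{proof}

\section{Ample divisors in hyperk\"ahler manifolds}

In the next two statements $V$ is any compact K\"ahler manifold of complex dimension $2m$ with a holomorphic symplectic form $\zeta$. We write $y=[\zeta]$ and $z=[\bar\zeta]$. The first statement is well known, see \cite{Fu,Ve1}. We recall the argument in order to fix the multiplicities.

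\begin{lemma}\label{fujiki}
The $\C[y,z]$-module $H^*(V;\C)$ is a direct sum of modules $W(m-p,m-p')$ generated in bidegrees $(p,p')$ with $0\le p,p'\le m$. Exactly $\mu_p$ summands are generated in bidegree $(p,p)$.
\end{lemma}

\begin{proof}
The bundle map $\zeta^{m-p}:\Omega^p_V\to\Omega^{2m-p}_V$ is an isomorphism. So $y$ and the grading by $p-m$ extend to an $\slt$-triple on $H^*(V;\C)$. By conjugation, so do $z$ and the grading by $p'-m$.

An operator which commutes with the raising and grading operators of a triple also commutes with its lowering operator. Applying this twice, we see that the two triples commute. This gives the decomposition.

If $\mu_{p,p'}$ denotes the multiplicity, then $h^{p,p'}=\sum_{r,l\ge0}\mu_{p-2r,\,p'-2l}$ for $p,p'\le m$. Inverting this relation gives $\mu_{p,p}=\mu_p$.
\end{proof}

\begin{corollary}\label{kernel}
Let $x$, $u$ and $c$ be as in {\rm\ref{module}}, and let $d\le2m-2$. The kernel of $ux^{2m-1-d}$ on $H^d(V;\C)$ is zero if $d$ is odd or $d=0$. It has dimension $\delta_j(c)$ if $d=2j>0$.
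\end{corollary}

\begin{proof}
A summand generated in bidegree $(p,p')$ meets $H^d$ in $W_i$, where $d=p+p'+2i$. For this summand $s=2m-d$. By \ref{module}, it contributes to the kernel only if $p=p'$. Then $d=2j$ with $i=j-p$ and $s/2=m-j$, and the contribution is one exactly when $C^{(m-j)}_{j+1-p}(c)=0$. For $p=j$ this polynomial is a non-zero multiple of $c$, and it has no positive zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
By Yau's theorem, $V$ has a hyperk\"ahler metric with complex structures $I,J,K$ such that $I$ is the given structure and $[\omega_I]=u$, see \cite{Be}. The form $\omega_J+i\omega_K$ is holomorphic for $I$. Let $\omega$ and $\theta$ be the restrictions to $M$ of $\omega_I$ and $(\omega_J+i\omega_K)/2$. Then $\omega_t$ is the restriction of $\omega_I+t\omega_J$. It is symplectic and taming by Section 3.

Replacing $(J,K)$ by $(-J,-K)$ if necessary, we may assume that $t=\tan\varphi$ with $0\le\varphi<\pi/2$. The form
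$$
\zeta=\tfrac12e^{-i\varphi}(\omega_I+i\omega_J)
$$
is holomorphic symplectic on the K\"ahler manifold $(V,K)$. This manifold is joined to $(V,I)$ by the twistor family, so it has the same Hodge numbers. With $y=[\zeta]$ and $z=[\bar\zeta]$ we have
$$
y+z=\cos\varphi\,[\omega_I+t\omega_J],\qquad
e^{i\varphi}y+e^{-i\varphi}z=u .
$$
The class $y+z$ satisfies the Hard Lefschetz condition on $V$, by \ref{fujiki}. So \ref{divisor} applies, and \ref{kernel} gives the numbers $\kappa_d$, with $c=\cos\varphi$. This is (\ref{main}).

Finally, $C_2^{(m-1)}(c)=(m-1)(2mc^2-1)$. Hence $\delta_1(c)=1$ at $t^2=2m-1=n$, and this term occurs in (\ref{main}) for $2\le i\le n-1$.
\end{proof}

The table lists all the jumps in the first three dimensions. At any other value of $t$ we have $h_k=b_k$ for all $k$.

\begin{center}
{\bf Jumps of the numbers $h_k(M,\omega_t)$}
\[
\begin{array}{|c|c|c|c|}\hline
\dim_\R M& t^2&\hbox{numbers which drop}&\hbox{size of each drop}\\\hline
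6&3&h_4&1\\\hline
10&1&h_6&1\\
&3&h_6&\mu_1\\
&5&h_4,h_6,h_8&1\\\hline
14&5\pm2\sqrt5&h_8&1\\
&1&h_8&\mu_1\\
&3&h_8&\mu_2\\
&5/3&h_6,h_8,h_{10}&1\\
&5&h_6,h_8,h_{10}&\mu_1\\
&7&h_4,h_6,h_8,h_{10},h_{12}&1\\\hline
\end{array}
\]
\end{center}

The same computation also gives examples of even complex dimension, with jumps in odd degrees.

\begin{corollary}
Every smooth ample divisor in an abelian variety of dimension at least four is flexible, through forms that tame its complex structure.
\end{corollary}

\begin{proof}
An abelian variety of even dimension is holomorphic symplectic, and \ref{line} applies. Let $V$ have dimension $2m+1\ge5$, so that $n=2m$.

Take the flat K\"ahler metric in the class $u$, and split the tangent space orthogonally as $\C^{2m}\oplus\C$. Representing classes by constant forms, we get $H^*(V)=H'\otimes H''$ and $u=u'+u''$. Here $H'$ is the cohomology algebra of a flat hyperk\"ahler torus, with $u'=\omega_I$.

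The constant form $x=u+t\omega_J$ tames the complex structure, and so does its restriction to the divisor. Being non-degenerate and constant, it satisfies the Hard Lefschetz condition on $V$. The class $u''$ acts as zero on $H'\otimes(H'')^1$. So on $(H')^2\otimes(H'')^1$ the map $ux^{n-3}$ equals $\omega_I(\omega_I+t\omega_J)^{2m-3}$. By \ref{kernel}, this has a kernel at $t^2=2m-1$. There $\kappa_3>0$, and $h_5<b_5$ by \ref{divisor}. At $t=0$ we have $h_5=b_5$ by \ref{mathieu}.
\end{proof}

\section{The deformation class of the K\"ahler form}

From now on $V$ is irreducible. The form $q$ is rational and has signature $(3,b_2-3)$. The {\it period} of $V$ is the oriented positive plane $\Pi\subset H^2(V)$ spanned by the real and imaginary parts of the holomorphic symplectic form, and $H^{1,1}(V,\R)=\Pi^\perp$. The {\it positive cone} is the component of $\{q>0\}$ in $\Pi^\perp$ which contains the K\"ahler classes. We need four known facts.

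\begin{enumerate}
\item (\cite{Be,Fu}) There is a constant $f>0$ with $\int_Vx^{2m}=f\,q(x)^m$ for all $x\in H^2(V)$.
\item (\cite{Ve1,LL}) The group ${\rm Spin}(H^2(V;\C),q)$ acts on $H^*(V;\C)$ by automorphisms of the graded algebra, extending its standard action on $H^2$.
\item (\cite{Hu,Bo}) A class in the positive cone is K\"ahler if and only if it is positive on every rational curve.
\item (The Torelli theorem \cite{Ve2}, in the form given in \cite[Section 7]{Mk}) Consider the deformations $V'$ of $V$, marked by an isometry $H^2(V';\Z)\cong H^2(V;\Z)$, on which $u$ is ample. Let $\cal M$ be the connected component of their moduli space which contains $V$. The period map identifies $\cal M$ with an open dense subset of one of the two components of the space of oriented positive planes in $u^\perp$.
\end{enumerate}

The two components in Fact 4 differ only by the orientation of the planes.

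\begin{proof}[Proof of Theorem \ref{cone}\,{\rm(ii)}]
Rescale $x$ so that $q(x)=q(u)$. By Fact 2 and Witt's theorem, an automorphism of $H^*(V;\C)$ takes $x$ to $u$. So $x$ satisfies the Hard Lefschetz condition on $V$. In view of \ref{divisor}, it remains to compute the numbers $\kappa_d$.

Suppose first that $c\ne1$. Write $c=(\lambda+\lambda^{-1})/2$ with $\lambda$ admissible, and put
$$
y=\frac{u-\lambda^{-1}x}{\lambda-\lambda^{-1}},\qquad
z=\frac{\lambda x-u}{\lambda-\lambda^{-1}} .
$$
Then $x=y+z$ and $u=\lambda y+\lambda^{-1}z$. Also $q(y)=q(z)=0$ and $q(y,z)=q(x)/2>0$. A suitably scaled holomorphic symplectic form $\zeta$ gives a pair $([\zeta],[\bar\zeta])$ with the same Gram matrix. By Witt's theorem, a complex isometry takes one pair to the other. After composing with a reflection in the orthogonal complement, we may assume that it has determinant one. By Fact 2, Corollary \ref{kernel} applies to $(y,z)$ and gives (\ref{main}).

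Now let $c=1$. Then $x=u+v$ with $q(v)=q(v,u)=0$. If $v\neq0$, include it in a hyperbolic plane inside $u^\perp$. For each $\varepsilon>0$ we then find an isometry of determinant one which fixes $u$ and takes $v$ to $\varepsilon v$. So $\kappa_d$ is the same for $x$ and for $u+\varepsilon v$. It vanishes for $u$, hence for $u+\varepsilon v$ with $\varepsilon$ small, and hence for $x$. This agrees with (\ref{main}), since $\delta_j(1)=0$.
\end{proof}

For part (i) we move the complex structure until the given class contains a taming form.

\begin{lemma}\label{plane}
Let $x\in\cal C$. For a non-empty open set of positive planes $\Pi\subset u^\perp$, the orthogonal projection $x'$ of $x$ to $\Pi^\perp$ satisfies $q(x')>0$ and $q(x',u)>0$.
\end{lemma}

\begin{proof}
We always have $q(x',u)=q(x,u)>0$. The first condition is open, so it is enough to find one plane. Write $x=ru+v$ with $r>0$ and $v\in u^\perp$. The space $u^\perp$ has signature $(2,b_2-3)$.

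If $q(v)>0$, choose $\Pi$ containing $v$, so that $x'=ru$. If $q(v)<0$ or $v=0$, choose $\Pi$ orthogonal to $v$, so that $x'=x$.

Let $v$ be non-zero and isotropic. Take any positive plane $\Pi_0\subset u^\perp$, and an isometry $g$ of $u^\perp$ with $gv=\varepsilon v$. If $v_0$ is the projection of $v$ to $\Pi_0$, then for $\Pi=g^{-1}\Pi_0$ we get $q(x')=q(x)-\varepsilon^2q(v_0)$. This is positive for small $\varepsilon$.
\end{proof}

\begin{lemma}\label{family}
There is an open dense subset ${\cal M}^\circ\subset\cal M$ with the following property. For each $V'\in{\cal M}^\circ$ there is a path $J_s$, $0\le s\le1$, of complex structures on the smooth manifold $V$, from the given structure to that of the marked manifold $V'$, such that $M$ is a smooth ample divisor for every $J_s$.
\end{lemma}

\begin{proof}
Locally over $\cal M$ there is a family of marked manifolds, with a line bundle of class $u$. On each fibre this line bundle is unique up to isomorphism, because $H^1({\cal O})=0$. Its higher cohomology vanishes by Kodaira's theorem. So the divisors of class $u$ in the fibres form a projective bundle over the base, and the singular divisors form a closed analytic subset of it.

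It follows that the points of $\cal M$ at which every such divisor is singular form a closed analytic subset. This subset does not contain $V$. Its complement ${\cal M}^\circ$ is therefore open, dense and connected.

Over each point of ${\cal M}^\circ$ the smooth divisors form a connected set. Hence a path from $V$ to $V'$ in ${\cal M}^\circ$ gives a finite chain of smooth families of pairs, leading from $(V,M)$ to some $(V',M')$. Ehresmann's theorem for pairs trivializes these families. The trivializations respect the markings, which are locally constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}\,{\rm(i)}]
Differentiating the identity of Fact 1, we obtain
$$
\int_Mx^n=\int_Vux^{2m-1}=f\,q(x)^{m-1}q(x,u).
$$
Since $m\ge2$, neither $q(x)$ nor $q(x,u)$ can vanish along a path of symplectic forms. All K\"ahler forms of $M$ are joined by segments to one in the class $u\in\cal C$. So every class that can be reached lies in $\cal C$.

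Conversely, let $x\in\cal C$. For each rational class not proportional to $u$, the periods orthogonal to it form a closed nowhere dense set. By Fact 4 and Baire's theorem, we can choose $V'\in{\cal M}^\circ$ such that its period $\Pi$ is as in \ref{plane}, and such that every rational class in $\Pi^\perp$ is proportional to $u$.

Let $\Gamma\subset V'$ be a curve. Then $\int_\Gamma\alpha=q(\gamma,\alpha)$ for a rational class $\gamma\in\Pi^\perp$. So $\gamma$ is a multiple of $u$, and the multiple is positive because $u$ is ample. The class $x'$ lies in the positive cone of $V'$ and is positive on every curve. By Fact 3 it is K\"ahler.

The difference $x-x'$ lies in $\Pi$, so it is the class of the real part of a holomorphic $2$-form on $V'$. Let $J_s$ be the path given by \ref{family}. We have shown that $x$ contains a symplectic form which tames $J_1$. Its restriction $\Omega$ to $M$ tames $J_1|_M$.

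For each $s$, the symplectic forms on $M$ which tame $J_s|_M$ form a non-empty convex set. A form which tames one structure also tames the nearby ones. By compactness of $[0,1]$, a finite chain of segments of symplectic forms joins $\Omega$ to a K\"ahler form for $J_0$.

Thus every class in $\cal C$ is reached. In particular $\cal C$ is connected, and by the formula for the volume it is a component of $\{x\mid x^n\ne0\}$.
\end{proof}

The proof of (i) uses the period map in an essential way, which suggests the following.

{\bf Question:} Let $V$ be any projective manifold of complex dimension $n+1\ge4$, and let $u$ be an ample class. Let $x_t$ be a path in $H^2(V)$ with $x_0=u$ and $ux_t^n>0$. Is this path realized by symplectic forms on the smooth divisors of class $ku$ for all large $k$?

\begin{thebibliography}{IRTU2}

\bibitem[Be]{Be} A. Beauville, Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle, {\it J. Differential Geom.} {\bf 18} (1983), 755--782.

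\bibitem[Bo]{Bo} S. Boucksom, Le c\^one k\"ahl\'erien d'une vari\'et\'e hyperk\"ahl\'erienne, {\it C. R. Acad. Sci. Paris} {\bf 333} (2001), 935--938.

\bibitem[Br]{Br} J.-L. Brylinski, A differential complex for Poisson manifolds, {\it J. Differential Geom.} {\bf 28} (1988), 93--114.

\bibitem[Ch]{Ch} Y. Cho, Hard Lefschetz property of symplectic structures on compact K\"ahler manifolds, {\it Trans. Amer. Math. Soc.} {\bf 368} (2016); arXiv:1403.1418.

\bibitem[Dr]{Dr} T. Dr\u aghici, The K\"ahler cone versus the symplectic cone, {\it Bull. Math. Soc. Sci. Math. Roumanie} {\bf 42} (1999), 41--49.

\bibitem[Fu]{Fu} A. Fujiki, On the de Rham cohomology group of a compact K\"ahler symplectic manifold, {\it Adv. Stud. Pure Math.} {\bf 10} (1987), 105--165.

\bibitem[Hu]{Hu} D. Huybrechts, The K\"ahler cone of a compact hyperk\"ahler manifold, {\it Math. Ann.} {\bf 326} (2003), 499--513.

\bibitem[IRTU1]{IRTU1} R. Ib\'a\~nez, Yu. Rudyak, A. Tralle, L. Ugarte, On symplectically harmonic forms on six-dimensional nilmanifolds, {\it Comment. Math. Helv.} {\bf 76} (2001), 89--109; arXiv:math/0002053.

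\bibitem[IRTU2]{IRTU2} R. Ib\'a\~nez, Yu. Rudyak, A. Tralle, L. Ugarte, Symplectically harmonic cohomology of nilmanifolds, arXiv:math/0111074.

\bibitem[LZ]{LZ} T.-J. Li, W. Zhang, Comparing tamed and compatible symplectic cones and cohomological properties of almost complex manifolds, {\it Comm. Anal. Geom.} {\bf 17} (2009), 651--683.

\bibitem[LL]{LL} E. Looijenga, V. Lunts, A Lie algebra attached to a projective variety, {\it Invent. Math.} {\bf 129} (1997), 361--412.

\bibitem[Mk]{Mk} E. Markman, A survey of Torelli and monodromy results for holomorphic-symplectic varieties, in: {\it Complex and Differential Geometry}, Springer, 2011; arXiv:1101.4606.

\bibitem[Ma]{Ma} O. Mathieu, Harmonic cohomology classes of symplectic manifolds, {\it Comment. Math. Helv.} {\bf 70} (1995), 1--9.

\bibitem[Ve1]{Ve1} M. Verbitsky, Cohomology of compact hyperk\"ahler manifolds and its applications, {\it Geom. Funct. Anal.} {\bf 6} (1996), 601--611.

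\bibitem[Ve2]{Ve2} M. Verbitsky, Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds, {\it Duke Math. J.} {\bf 162} (2013), 2929--2986.

\bibitem[Ya]{Ya} T. Yamada, Harmonic cohomology groups on compact symplectic nilmanifolds, {\it Osaka J. Math.} {\bf 39} (2002), 363--381.

\bibitem[Yan]{Yan} D. Yan, Hodge structure on symplectic manifolds, {\it Adv. Math.} {\bf 120} (1996), 143--154.

\end{thebibliography}
\end{document}
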